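# Multiplying closed subsets of the spectrum: a short proof of the Neshveyev–Tuset theorem on quantum homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a simply connected semisimple compact Lie group and $K$ a closed Poisson–Lie subgroup. Neshveyev and Tuset determined the closures of the symplectic leaves of $G/K$ and proved that the same rule gives the topology on the spectrum of $C(G_q/K_q)$. We give a short proof of both statements. The closed subsets of the spectrum of $C(G_q)$ can be multiplied pointwise, like compact subsets of a group, and the theorem then follows from one induction on length in the Weyl group. Their composition series, on which the original proof depends, becomes a corollary. We also deduce their KK-equivalence theorem.

## 1. Statements and background

### Notation

Fix $0<q\le 1$, a maximal torus $T\subset G$, and a set $\Pi$ of simple roots. Let $W$ be the Weyl group. For a root $\gamma$, let $T_\gamma=T_{-\gamma}\subset T$ be the image of the coroot $\gamma^\vee:\mathbb T\to T$. The torus $T_{\gamma_1}\cdots T_{\gamma_k}$ depends only on the real span of $\gamma_1,\dots,\gamma_k$.

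Write $v\xrightarrow{\gamma}w$ if $w=vs_\gamma$ and $\ell(w)=\ell(v)+1$. These arrows generate the Bruhat order. For $\sigma\le w$ put
$$T_{\sigma,w}=\bigcup T_{\gamma_1}\cdots T_{\gamma_k},$$
the union being over all paths $\sigma\xrightarrow{\gamma_1}\cdots\xrightarrow{\gamma_k}w$. In particular $T_{w,w}=\{1\}$.

The algebra $A=C(G_q)$ is the universal C\*-completion of the algebra of matrix coefficients $c_{\zeta,\xi}=(\,\cdot\,\xi,\zeta)$ of finite-dimensional admissible unitary $U_q\mathfrak g$-modules. Its coproduct is given, for an orthonormal basis $(e_j)$, by
$$\Delta(c_{\zeta,\xi})=\sum_j c_{\zeta,e_j}\otimes c_{e_j,\xi}.\tag{1}$$
For $*$-homomorphisms $\phi,\psi$ defined on $A$, put $\phi*\psi=(\phi\otimes\psi)\Delta$. Tensor products are minimal. We regard $t\in T$ as the character $c_{\zeta,\xi}\mapsto(t\xi,\zeta)$ of $A$.

**Discs.** For $q<1$, let $D(q)$ be the Toeplitz algebra on $\ell^2(\mathbb Z_+)$, with generator $Ze_n=\sqrt{1-q^{2n+2}}\,e_{n+1}$. Let $D(1)=C(\bar{\mathbb D})$, with $Z$ the coordinate function. Let $D^\circ(q)$ be the ideal of compact operators if $q<1$, and $C_0(\mathbb D)$ if $q=1$. In both cases the quotient is $C(\mathbb T)$. We call its characters $Z\mapsto z$, $|z|=1$, *boundary characters*. There is a homomorphism $C(SU_q(2))\to D(q)$ sending the fundamental matrix to
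$$\begin{pmatrix}Z^*&qR\\-R&Z\end{pmatrix},\qquad R=(1-ZZ^*)^{1/2}.\tag{2}$$

For a simple reflection $s=s_\alpha$, put $q_\alpha=q^{(\alpha,\alpha)/2}$. Let $r_\alpha:A\to C(SU_{q_\alpha}(2))$ be the restriction map, and let $\pi_s:A\to D(q_\alpha)$ be its composite with (2). For a reduced word $w=s_1\cdots s_n$, where $s_k=s_{\alpha_k}$, put
$$\pi_w=\pi_{s_1}*\cdots*\pi_{s_n}:A\to D_w=\bigotimes_k D(q_{\alpha_k}),\qquad \pi_{w,t}=\pi_w*t,\qquad D_w^\circ=\bigotimes_k D^\circ(q_{\alpha_k}).$$
Here $\pi_e$ is the counit and $D_e=D_e^\circ=\mathbb C$.

Define a subset $\Sigma_w$ of the spectrum $\hat A$ as follows. If $q<1$, it consists of the class of $\pi_w$, which is irreducible by Soibelman's theorem below. If $q=1$, then $\pi_w$ is dual to a map $\bar{\mathbb D}^n\to G=\hat A$, and $\Sigma_w$ is the image of the open polydisc.

**Homogeneous spaces.** Let $S\subset\Pi$, let $L$ be any group of integral weights orthogonal to $S$, and let $T_L\subset T$ be its annihilator. Let $G_S$ be generated by the subgroups $SU(2)_\alpha$, $\alpha\in S$, and put $K=G_ST_L$. These are the groups $K^{S,L}$ of [NT]. They are exactly the closed Poisson–Lie subgroups of $G$, although we do not use this fact.

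Call a vector *fixed* if it is $T_L$-invariant and killed by $E_\alpha,F_\alpha$ for all $\alpha\in S$. Then $B=C(G_q/K_q)\subset A$ is the closed span of the $c_{\zeta,\xi}$ with $\xi$ fixed.

Let $W_S=\langle s_\alpha:\alpha\in S\rangle$, and let $W^S$ be the set of shortest representatives of $W/W_S$. Every $v\in W$ is uniquely $\sigma\sigma'$ with $\sigma\in W^S$ and $\sigma'\in W_S$, and the lengths add. For $w\in W^S$, let $\Lambda_{w,t}$ be the singleton $\{[\pi_{w,t}|_B]\}$ if $q<1$, and the image of $\Sigma_wt$ in $G/K$ if $q=1$. For $q=1$ these sets are the symplectic leaves of $G/K$ [LW].

### The theorem and two consequences

**Theorem A.** *Let $0<q\le1$.*

1. *The set $\Lambda_{w,t}$ depends only on $(w,tT_L)\in W^S\times T/T_L$, and the sets so indexed partition $\hat B$.*
2. *For $w\in W^S$ and $\Omega\subset T$, the closure of $\bigcup_{\tau\in\Omega}\Lambda_{w,\tau}$ in $\hat B$ is the union of the $\Lambda_{\sigma,t}$ with*
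$$\sigma\in W^S,\qquad \sigma\le w,\qquad t\in\bar\Omega\,T_{\sigma,w}T_L .$$

For $q=1$, part 2 describes closures of unions of leaves. For $q<1$ it says, together with part 1, that $\ker\pi_{\sigma,t}|_B\supset\bigcap_{\tau\in\Omega}\ker\pi_{w,\tau}|_B$ exactly under the stated conditions. These are the two parts of [NT, Theorem 4.1], which we take as the main theorem of that paper. Part 1 contains the classification in [NT, Theorem 2.2].

Let $m_0$ be the largest length in $W^S$. Put $J_{-1}=B$. For $0\le m\le m_0$, let $J_m\subset B$ be the common kernel of the $\pi_{w,t}$ with $w\in W^S$, $\ell(w)=m$ and $t\in T$.

**Corollary B** ([NT, Theorem 3.1]). *We have $0=J_{m_0}\subset\dots\subset J_0\subset J_{-1}$, and the maps $\pi_{w,t}$ induce isomorphisms*
$$J_{m-1}/J_m\cong\bigoplus_{w\in W^S,\ \ell(w)=m}C(T/T_L,\,D_w^\circ).$$

**Corollary C** ([NT, Theorem 6.1]). *Let $I\subset(0,1]$ be a compact interval and $\mathbf B$ the algebra of continuous sections of $(C(G_q/K_q))_{q\in I}$. Every evaluation $\mathbf B\to C(G_q/K_q)$ is a KK-equivalence.*

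### Previous work and what is new

Soibelman [So] classified the irreducible representations of $C(G_q)$ and observed that the closure of $\Sigma_wT$ is governed by the Bruhat order. Stokman and Dijkhuizen [SD] classified the irreducible representations for flag manifolds. Composition series in special cases are due, among others, to Vaksman–Soibelman [VS] and Sheu [Sh]. Nagy [Na] proved the KK-equivalence for $SU(N)$.

The general results are due to Neshveyev and Tuset [NT], and theirs is the only proof of Theorem A that I know. Yamashita [Ya] and Giselsson [Gi] build on their arguments. Sims and Yuncken [SY] obtain the Bruhat topology on the orbit space of a groupoid model at $q=0$, a statement which does not involve the sets $T_{\sigma,w}$.

The proof in [NT] has four stages:

- It separates cells by extremal matrix coefficients, using Demazure modules for $q<1$ and the closure theorem for Schubert cells for $q=1$ (Lemmas 2.3 and 3.2, Proposition 3.3).
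- It constructs the composition series and refines the underlying inclusions of kernels (Theorem 3.1, Lemmas 3.5, 4.2 and 4.5).
- It compares subwords with Bruhat paths by four inductions (Lemmas 4.3 and 4.4).
- It builds separating elements by successive corrections along the composition series.

All four stages are replaced here by the product formula of Lemma 2 and the single induction of Proposition 4. The product formula computes closures exactly, so no separating elements have to be constructed.

The model for this argument is the classical proof of the Bruhat closure relations by multiplying compact rank-one sets; see [St]. Extension of irreducible representations is used in [NT] for the inclusion $B\subset A$. The new step is to apply it to the coproduct. The rank-one computations in Lemma 3 and the restriction argument in Lemma 5 have counterparts in [NT] and [SD], and are proved here. The Stone–Weierstrass step in Section 5 and the K-theory of discs in Section 6 follow [NT] and [Na]. For the corollaries, the gain is the shorter route to those steps. We do not treat the independent computation of the semiclassical limit in [NT, Theorem 5.4].

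### Results used

No result of [NT] is assumed. Besides textbook facts, Theorem A uses two earlier classifications, both of which are also inputs in [NT].

**(So)** [So], [KS]. *For $q<1$, the $\pi_{w,t}$ with $(w,t)\in W\times T$ form a complete list of pairwise inequivalent irreducible representations of $A$, and their classes do not depend on the reduced words. For $q=1$, the map $\mathbb D^{\ell(w)}\to\Sigma_w$ is bijective, $\Sigma_w$ does not depend on the reduced word, and $G=\bigsqcup_{w,t}\Sigma_wt$.*

**(SD)** [SD, Theorem 5.9]. *For $q<1$, let $B_0\subset B$ be the algebra defined by the same $S$ and by $L=0$. The representations $\pi_w|_{B_0}$, $w\in W^S$, are irreducible and pairwise inequivalent.*

Neither statement concerns closures. By (So), $A$ embeds in $\bigoplus_w C(T,D_w)$, so it is of type I [Di, 4.3.5].

## 2. Multiplying closed sets

For a unital $*$-homomorphism $\phi:M\to N$, let
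$$\operatorname{supp}\phi=\{x\in\hat M:\ker x\supset\ker\phi\}.$$
This is the spectrum of $\phi(M)$. Supports are closed, and every closed set is a support.

**Lemma 1.** *The set $\operatorname{supp}\phi$ consists of the irreducible subrepresentations of the representations $y\circ\phi$, $y\in\hat N$.*

*Proof.* Such subrepresentations vanish on $\ker\phi$. Conversely, by extension of pure states, every irreducible representation of $\phi(M)\subset N$ is contained in the restriction of an irreducible representation of $N$ [Di, 2.10.2]. ∎

For arbitrary subsets $X,Y\subset\hat A$, define
$$XY=\{z\in\hat A: z\text{ is a subrepresentation of }x*y\text{ for some }x\in X,\ y\in Y\}.$$
No closure is taken, so this product distributes over arbitrary unions. For $q=1$ it is the usual product of subsets of $G$.

**Lemma 2.** *For unital $*$-homomorphisms $\phi,\psi$ defined on $A$,*
$$\operatorname{supp}(\phi*\psi)=(\operatorname{supp}\phi)(\operatorname{supp}\psi).$$
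*Hence products of closed sets are closed, and multiplication of closed sets is associative.*

*Proof.* An irreducible representation of $N=\phi(A)\otimes\psi(A)$ restricts to a factor representation of the type I algebra $\phi(A)$, that is, to a multiple of an irreducible one. The algebra $\psi(A)$ then acts irreducibly on the multiplicity space. So $\hat N$ consists of the $x\otimes y$ with $x\in\operatorname{supp}\phi$ and $y\in\operatorname{supp}\psi$. Apply Lemma 1 to $\phi*\psi:A\to N$. Associativity follows from coassociativity of $\Delta$. ∎

The maps $\mathrm{id}*t$ are automorphisms of $A$, so $x\mapsto xt=x*t$ is an action of $T$ on $\hat A$. A closed subset $\Omega\subset T$ is closed in $\hat A$, being the support of the restriction map $A\to C(\Omega)$.

Put $X_w=\operatorname{supp}\pi_w$, which is the closure of $\Sigma_w$. By Lemma 2, for every reduced word $w=s_1\cdots s_n$,
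$$X_w=X_{s_1}\cdots X_{s_n}.\tag{3}$$

## 3. The closure of a leaf

**Lemma 3.** *Let $s=s_\alpha$ be a simple reflection, $t\in T$ and $v\in W$.*

- (a) $X_s=\Sigma_s\cup T_\alpha$.
- (b) $tX_s=X_s\,s(t)$. *In particular $T_\gamma X_s=X_sT_{s\gamma}$ for every root $\gamma$.*
- (c) *If $vs>v$, then $\Sigma_v\Sigma_s=\Sigma_{vs}$ and $X_vX_s=X_{vs}$.*
- (d) *If $vs<v$, then $X_vX_s=X_vT_\alpha$.*

*Proof.* (a) Apply Lemma 1 to $\pi_s$. The irreducible representations of $D(q_\alpha)$ that are nonzero on $D^\circ(q_\alpha)$ give $\Sigma_s$. The boundary characters send (2) to $\operatorname{diag}(\bar z,z)$, so they give $T_\alpha$.

(b) Since $T=T_\alpha\ker\alpha$, there are two cases to check. If $\alpha(t)=1$, then $s(t)=t$ and $t$ commutes with the copy of $U_{q_\alpha}\mathfrak{sl}_2$ attached to $\alpha$. Thus $t*\pi_s=\pi_s*t$.

If $t=\alpha^\vee(z)$, then $s(t)=t^{-1}$. Multiplying (2) on both sides by $\operatorname{diag}(z,\bar z)$ shows that $t*\pi_s*t$ is $\pi_s$ followed by the automorphism $Z\mapsto\bar z^2Z$. Thus $tX_st=X_s$.

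(c) Append $s$ to a reduced word for $v$.

(d) The homomorphism $\pi_s*\pi_s$ factors through $r_\alpha$. By (So) for $SU(2)$, the support of $r_\alpha$ is $\Sigma_sT_\alpha\cup T_\alpha=X_sT_\alpha$. So $X_sX_s\subset X_sT_\alpha$, and (a) gives equality. Multiply on the left by $X_{vs}$ and use $X_{vs}X_s=X_v$. ∎

**Proposition 4.** *For every $w\in W$,*
$$X_w=\Sigma_w\ \cup\bigcup_{v\xrightarrow{\gamma}w}X_vT_\gamma.\tag{4}$$
*Consequently,*
$$X_w=\bigcup_{v\le w}\Sigma_vT_{v,w}.\tag{5}$$

*Proof.* Let $w=s_1\cdots s_n$ be reduced and let $v\xrightarrow{\gamma}w$. By the strong exchange property [BB, Theorem 1.4.3], a reduced word for $v$ is obtained by deleting some letter $s_k$, and then $\gamma=\pm s_n\cdots s_{k+1}\alpha_k$. In (3), replace $X_{s_k}$ by its subset $T_{\alpha_k}$ and move this torus to the right using Lemma 3(b). This gives $X_vT_\gamma\subset X_w$, which proves "$\supset$" in (4).

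We prove "$\subset$" by induction on length, the case $w=e$ being trivial. Write $w=us$ with $s=s_\alpha$ simple and $u\xrightarrow{\alpha}w$. By (4) for $u$ and Lemma 3(a)–(c),
$$X_w=X_uX_s=\Sigma_w\ \cup\ \Sigma_uT_\alpha\ \cup\bigcup_{v\xrightarrow{\gamma}u}X_vX_sT_{s\gamma}.$$
The second term lies in $X_uT_\alpha$, which occurs in (4). For each remaining term there are two cases.

- If $vs>v$, the term equals $X_{vs}T_{s\gamma}$. This occurs in (4), since $w=vs_\gamma s=(vs)s_{s\gamma}$ and $\ell(vs)=\ell(w)-1$.
- If $vs<v$, the term equals $X_vT_\alpha T_{s\gamma}$ by Lemma 3(d). The pairs $\{\alpha,s\gamma\}$ and $\{\alpha,\gamma\}$ have the same span, so this is $X_vT_\gamma T_\alpha\subset X_uT_\alpha$.

This proves (4). Substituting (4) into itself repeatedly gives one term $\Sigma_vT_{\gamma_1}\cdots T_{\gamma_k}$ for each path $v\xrightarrow{\gamma_1}\cdots\xrightarrow{\gamma_k}w$. This is (5). ∎

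## 4. Proof of Theorem A

It remains to push (5) down to $\hat B$.

**Lemma 5.** *The restriction of each $x\in\hat A$ to $B$ is a multiple of an irreducible representation $p(x)$. Moreover:*

- (a) *$p(\Sigma_{\sigma\sigma'}t)=\Lambda_{\sigma,t}$ for $\sigma\in W^S$, $\sigma'\in W_S$ and $t\in T$.*
- (b) *Let $w,w'\in W^S$, $x\in\Sigma_w$ and $x'\in\Sigma_{w'}$. Then $p(xt)=p(x't')$ if and only if $w=w'$, $x=x'$ and $t'\in tT_L$.*

*Proof.* The automorphism $\mathrm{id}*t$ sends $c_{\zeta,\xi}$ to $c_{\zeta,t\xi}$. It preserves $B$, and is the identity on $B$ if $t\in T_L$. This gives "if" in (b).

For $\alpha\in S$ and fixed $\xi$ we have $r_\alpha(c_{\zeta,\xi})=(\xi,\zeta)1$. By (1), $(\mathrm{id}*\pi_{s_\alpha})(b)=b\otimes1$ for $b\in B$. Concatenating reduced words for $\sigma$ and $\sigma'$, we get
$$\pi_{\sigma\sigma',t}(b)=\pi_{\sigma,t}(b)\otimes1\qquad(b\in B).$$
For $q<1$, the representation $\pi_{\sigma,t}$ agrees with $\pi_\sigma$ on $B_0$, so it is irreducible on $B$ by (SD). For $q=1$, restriction is just the quotient map $p:G\to G/K$. In both cases the first assertion and (a) follow.

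Now suppose that $p(xt)=p(x't')$.

*Case $q<1$.* By (SD), $w=w'$, so $x=x'$. An intertwiner commutes with $\pi_w(B_0)$ and is therefore scalar. Hence $\pi_{w,t}=\pi_{w,t'}$ on $B$.

Given $\nu\in L$, take a unit vector $\xi$ of weight $\nu$ in the simple module whose highest weight lies in $W\nu$. For $\alpha\in S$ we have $|\nu\pm\alpha|>|\nu|$, so $\nu\pm\alpha$ are not weights of this module. Thus $\xi$ is fixed. Since $\sum_jc_{e_j,\xi}^*c_{e_j,\xi}=1$, some $b=c_{e_j,\xi}\in B$ has $\pi_w(b)\ne0$. As $\pi_{w,t}(b)=\nu(t)\pi_w(b)$, we get $\nu(t)=\nu(t')$. So $t'\in tT_L$.

*Case $q=1$.* The group $G_S$ is simply connected, and its maximal torus $\prod_{\alpha\in S}T_\alpha$ lies in $T_L$. Applying (So) to $G_S$ gives $K=\bigcup_{v\in W_S}\Sigma_vT_L$. Since $T$ normalizes $K$, we have $x't'\in xKt$. So $x't'=xh\tau t$ with $h\in\Sigma_v$, $v\in W_S$ and $\tau\in T_L$. Now $xh\in\Sigma_{wv}$, so (So) gives $w'=wv$ and $t'=\tau t$. Therefore $v=e$, $h=1$ and $x'=x$. ∎

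*Proof of Theorem A.* The map $p$ is onto by Lemma 1 applied to $B\subset A$. So part 1 follows from Lemma 5.

For part 2, define $\phi:A\to C(\bar\Omega,D_w)$ by $\phi(a)(\tau)=\pi_{w,\tau}(a)$. By Lemma 2, $\operatorname{supp}\phi=X_w\bar\Omega$. By continuity, an element $b\in B$ vanishes on $\bigcup_{\tau\in\Omega}\Lambda_{w,\tau}$ if and only if $\phi(b)=0$. The required closure is therefore $\operatorname{supp}(\phi|_B)$. Lemma 1 for $B\to\phi(A)$ and formula (5) give
$$\operatorname{supp}(\phi|_B)=p(X_w\bar\Omega)=\bigcup_{v\le w}p(\Sigma_vT_{v,w}\bar\Omega).$$
Write $v=\sigma\sigma'$ with $\sigma\in W^S$ and $\sigma'\in W_S$. Then $\sigma\le v$, and prolonging paths shows that $T_{v,w}\subset T_{\sigma,w}$. By Lemma 5(a), the term for $v$ is contained in the term for $\sigma$. So only $\sigma\in W^S$ are needed, and the term for $\sigma$ is the union of the $\Lambda_{\sigma,t}$ with $t\in\bar\Omega T_{\sigma,w}T_L$. ∎

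This completes the proof of the main theorem. The remaining sections derive the corollaries.

## 5. Proof of Corollary B

Let $\Phi_m$ be the union of the $\Lambda_{\sigma,t}$ with $\ell(\sigma)\le m$. The poset $W^S$ has a greatest element and is graded by length [BB, §2.5]. So for $m\le m_0$, each element of length at most $m$ lies below one of length $m$. By Theorem A with $\Omega=T$, the set $\Phi_m$ is closed and $J_m$ is its vanishing ideal. Hence the $J_m$ decrease and $J_{m_0}=0$.

Let $w=s_1\cdots s_m\in W^S$ be reduced. We claim that $\pi_{w,t}(J_{m-1})\subset D_w^\circ$. An irreducible representation $y$ of $D_w$ that kills $D_w^\circ$ is a tensor product in which some factor, say the $k$th, is a boundary character. By Lemmas 2 and 3,
$$\operatorname{supp}(y\circ\pi_{w,t})\subset X_{s_1}\cdots X_{s_{k-1}}T_{\alpha_k}X_{s_{k+1}}\cdots X_{s_m}t\subset X_vT$$
for some $v$ with $\ell(v)<m$. By (5) and Lemma 5(a), $p(X_vT)\subset\Phi_{m-1}$. So $y\circ\pi_{w,t}$ kills $J_{m-1}$ for every such $y$, which proves the claim.

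We obtain an embedding of $J_{m-1}/J_m$ into $N=\bigoplus_wC(T/T_L,D_w^\circ)$. The irreducible representations of $N$ are indexed by the triples $(w,x,tT_L)$ with $x\in\Sigma_w$, and they pull back to $p(xt)|_{J_{m-1}}$. By Lemma 5(b), the points $p(xt)$ are distinct and lie outside $\Phi_{m-1}$. Their restrictions to the ideal $J_{m-1}$ are therefore nonzero, irreducible and pairwise inequivalent. The Stone–Weierstrass theorem for type I algebras [Di, 11.1.6] says that a C\*-subalgebra of $N$ with this property is all of $N$. ∎

## 6. Proof of Corollary C

**Fibres.** The fibre at $q$ of a $C(I)$-algebra $\mathbf M$ is $\mathbf M/C_0(I\setminus\{q\})\mathbf M$. We use the standard formulas (see [Wi, Appendix C])
$$\|c\|=\sup_q\|c(q)\|,\qquad\|c(q)\|=\inf\{\|fc\|:f\in C(I),\ f(q)=1\}.$$
They show that passing to fibres preserves injections, and hence kernels and images. With a partition of unity, they show that exactness of a sequence of $C(I)$-linear homomorphisms can be checked on fibres.

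All algebras below are separable with type I fibres. They are therefore of type I and nuclear, and all extensions are semisplit.

Call such a $C(I)$-algebra *good* if all its evaluation maps are KK-equivalences. If two terms of a short exact sequence are good, so is the third. Indeed, the six-term sequence [Bl, §19.5] and the five lemma show that its evaluations induce isomorphisms on $KK_*(M,\cdot)$ for every separable $M$, and Yoneda's lemma applies. Goodness is also preserved by finite direct sums and by tensoring with a fixed separable commutative algebra.

**Polydiscs are good.** The algebra $D(q)$ is universal for a contraction $Z$ satisfying
$$1-Z^*Z=q^2(1-ZZ^*).\tag{6}$$
For $q=1$ this is the spectral theorem. For $q<1$, the operator $V=Z|Z|^{-1}$ is an isometry, and iterating (6) gives $1-Z^*Z=\sum_{j\ge0}q^{2j+2}V^j(1-VV^*)V^{*j}$. So the assertion is the universal property of the Toeplitz algebra.

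Given $d_1,\dots,d_n>0$, let $\mathbf D_n$ be the universal unital $C(I)$-algebra generated by contractions $Z_1,\dots,Z_n$ such that $Z_j$ satisfies (6) with parameter $q^{d_j}$ and commutes with $Z_k,Z_k^*$ for $k\ne j$. Its fibres are $\bigotimes_jD(q^{d_j})$.

Let $q_1$ be the right endpoint of $I$. For $q<1$, the generator $Z$ of the Toeplitz algebra $\mathcal T$ depends norm-continuously on $q$. So the kernel of evaluation at $q_1$ is the contractible algebra $C_0(I\setminus\{q_1\},\mathcal T^{\otimes n})$, and this evaluation is a KK-equivalence. The unital inclusion of $\mathbb C$ in each fibre is a KK-equivalence, since this holds for $\mathcal T$ and $C(\bar{\mathbb D})$. Hence so is $\mathbb C\to\mathbf D_n$, and then so is every evaluation. Thus $\mathbf D_n$ is good.

Let $\mathbf D_{n,k}\subset\mathbf D_n$ be the ideal generated by $\prod_{j\le k}(1-Z_jZ_j^*)$, with $\mathbf D_{n,0}=\mathbf D_n$. Its fibres have open discs in the first $k$ places. Sending $Z_k$ to the generator of $C(\mathbb T)$ gives a sequence
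$$0\to\mathbf D_{n,k}\to\mathbf D_{n,k-1}\to\mathbf D_{n-1,k-1}\otimes C(\mathbb T)\to0,$$
where $d_k$ is omitted in the last term. It is exact because it is exact on fibres. By induction on $k$, all $\mathbf D_{n,k}$ are good. In particular we obtain good algebras $\mathbf D_w^\circ\subset\mathbf D_w$ with fibres $D_w^\circ\subset D_w$.

**The field.** We recall the construction of the field $(C(G_q))_q$ from [NT2, Lemma 1.1, Theorem 1.2 and its proof]. The simple modules can be realized on Hilbert spaces independent of $q$, with $E_\alpha$, $F_\alpha$ and the Cartan generators acting continuously in $q$. The sections $q\mapsto c_{\zeta,\xi}$ then generate a continuous field, independent of choices. The maps $r_\alpha$ preserve continuous sections. For $SU(2)$, the algebra of sections is generated by $C(I)$ and the entries of the fundamental matrix.

The algebra $\mathbf B$ consists of the continuous sections with values in $C(G_q/K_q)$. Its fibre at $q$ is all of $C(G_q/K_q)$. To see this, note that the fixed vectors of a simple module form the common kernel of the continuous families $E_\alpha$, $F_\alpha$ ($\alpha\in S$) and $1-\int_{T_L}t\,dt$. The dimension of this kernel is the total multiplicity of the one-dimensional modules with weights in $L$ for the Levi subalgebra defined by $S$. It is determined by characters, so it is independent of $q$. The fixed vectors thus form a vector bundle over $I$, and each extends to a continuous family of fixed vectors.

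**Conclusion.** By (1), (2) and the recalled properties of the field, the $\pi_{w,t}$ define a $C(I)$-linear homomorphism
$$\mathbf B\to\bigoplus_{w\in W^S,\ \ell(w)=m}C(T/T_L,\mathbf D_w).$$
Its kernel $\mathbf J_m$ has fibres $J_m$. Put $\mathbf J_{-1}=\mathbf B$. Corollary B, applied in each fibre, gives $\mathbf J_{m_0}=0$ and exact sequences
$$0\to\mathbf J_m\to\mathbf J_{m-1}\to\bigoplus_{w\in W^S,\ \ell(w)=m}C(T/T_L)\otimes\mathbf D_w^\circ\to0.$$
The quotients are good. By descending induction on $m$, so is $\mathbf B$. ∎
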